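\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\stmod}{\underline{\mathrm{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\op}{\mathrm{op}}

\title{On the size of the graded center of $\underline{\mathrm{mod}}(B)$}
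\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\stmod(B)$ be the stable module category of a block $B$ of a finite group, over an algebraically closed field of characteristic $p$. We prove that its graded center is infinite-dimensional in every degree unless the defect groups are cyclic. For odd $p$ this answers a question of Linckelmann and Stancu. They also asked for which $p$-groups $P$ the graded center is generated by Tate cohomology and almost vanishing elements. Apart from the quaternion group of order $8$, which we leave undecided, we show that this happens exactly when $|P|\leq 4$.
\end{abstract}

\maketitle

\section{Introduction}

The center of a ring can be read off from its module category, as the ring of natural endomorphisms of the identity functor. For a triangulated category $\TT$ the corresponding invariant is the graded center $Z^*(\TT)$. Its elements of degree $n$ are the natural transformations $t:\mathrm{Id}\to\Sigma^n$ with $t\Sigma=(-1)^n\Sigma t$. We study it for the stable module category $\stmod(B)$ of a block $B$ of a finite group algebra $kG$, where $\Sigma$ is the inverse of the Heller operator $\Omega$.

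There are two standard ways to write down elements of this center. The first is to tensor with a class in Tate cohomology. For a $p$-group $P$ this embeds $\widehat{H}^*(P,k)$ in $Z^*(\stmod(kP))$, and evaluation at the trivial module is a retraction with nilpotent kernel \cite[Sect.~2]{LS10}. The second is due to Linckelmann \cite[Prop.~1.4]{Lin09}, who showed that almost split sequences give elements of degree $-1$. These are \emph{almost vanishing}: for each indecomposable $X$, the component $t_X$ kills every morphism into $X$ which is not a split epimorphism. The homogeneous elements with this property span an ideal $\VV^*(B)$.

For Brauer tree algebras the graded center was computed by Kessar and Linckelmann \cite{KL10}, and for $k[x]/(x^n)$ also by Krause and Ye \cite{KY11}. The work closest to ours is that of Linckelmann and Stancu \cite{LS10}. For a $p$-group $P$ of rank at least two they proved that $Z^n(\stmod(kP))$ is infinite-dimensional if $p=2$ or $n$ is odd, and they treated the Klein four group in detail. They raised the following questions, see \cite[Sect.~1 and the end of Sect.~4]{LS10}.
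\begin{itemize}
\item[(A)] Is the dimension infinite in the even degrees as well, when $p$ is odd? They point out that for odd $p$ not a single example was known in degree zero.
\item[(B)] For which $p$-groups $P$ is $Z^*(\stmod(kP))$ generated by Tate cohomology and almost vanishing elements?
\end{itemize}
Carlson and Webb \cite{CW17} later showed that, under suitable hypotheses, elements supported on finitely many $\Sigma$-orbits are almost vanishing. They also constructed elements of a different kind for groups with dihedral Sylow $2$-subgroups.

The following conventions are in force throughout.
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic $p>0$;
\item groups are finite, and algebras and modules are finite-dimensional over $k$.
\end{itemize}

Our main results are Theorems \ref{blocks}, \ref{exotic} and \ref{classif}, which combine to the statement below.

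\begin{thm}\label{introthm}
Let $B$ be a block with defect group $D$, and let $P$ be a $p$-group.
\begin{itemize}
\item[(1)] For each $n\in\Z$, the space $Z^n(\stmod(B))$ is finite-dimensional if and only if $D$ is cyclic. If $D$ has rank at least two, its dimension is $2^{|k|}$.
\item[(2)] If $P$ has rank at least two and is not a Klein four group, then the quotient
$$
Z^n(\stmod(kP))/\VV^n(kP)
$$
is infinite-dimensional for infinitely many $n$.
\item[(3)] Suppose $P$ is not the quaternion group $Q_8$. Then $Z^*(\stmod(kP))$ is generated by $\widehat{H}^*(P,k)$ and $\VV^*(kP)$ if and only if $|P|\leq 4$.
\end{itemize}
\end{thm}

Here the rank of a $p$-group is the largest rank of an elementary abelian subgroup. Part (1) answers (A) affirmatively, and for all blocks rather than just for $p$-groups. Part (3) answers (B) for every group except $Q_8$, which we have not been able to decide. By part (2), replacing Tate cohomology with Tate--Hochschild cohomology does not change the answer in rank at least two.

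Modules of period one are the obvious starting point for (A), and Benson had observed that they exist for odd $p$, as reported in \cite[Sect.~4]{LS10}. The obstacle in \cite{LS10} is the compatibility with $\Sigma$, which is checked there by hand for specific modules. In Section \ref{general} we use Tate duality to identify central elements with traces. The compatibility then depends only on a parity, and we can determine $\VV^*$ for every symmetric algebra (Theorem \ref{av}). We also obtain the whole center in degree $-1$ (Corollary \ref{minusone}).

Section \ref{periodic} supplies the periodic modules needed for part (1). Induction from a $p$-subgroup can increase the period of the indecomposable summands, so we construct sources which no non-trivial automorphism of the vertex preserves. In Section \ref{comparison} we prove parts (2) and (3) with traces built from the Jordan blocks of a central element. Section \ref{outer} concerns a third question in \cite{LS10}, on periodicity isomorphisms.

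For vertices, sources, the Green correspondence and Green's indecomposability theorem we refer to \cite[Ch.~3]{Ben91}.

\section{Some preliminary remarks on Tate duality}

Let $A$ be a symmetric algebra and $\TT=\stmod(A)$. The duality in this section is classical; see \cite{Lin13}, and \cite{Kel08} for trace forms on Calabi--Yau categories in general. We give a proof because our results depend on the sign in Lemma \ref{tate}(b).

We identify $\TT$ with the homotopy category of acyclic complexes of finitely generated projective modules, via $X\mapsto\ker(\partial:X^0\to X^1)$. Then $\Sigma$ is an automorphism of $\TT$. It is given by $(\Sigma X)^i=X^{i+1}$ with differential $-\partial$, and by $(\Sigma f)^i=f^{i+1}$.

For a projective module $Q$, let $\tr_Q:\End_A(Q)\to k$ be the Hattori--Stallings trace followed by a fixed symmetrizing form of $A$. For projectives $Q,Q'$ the pairing
$$
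\Hom_A(Q,Q')\times\Hom_A(Q',Q)\longrightarrow k,\qquad (u,v)\longmapsto\tr_Q(vu)=\tr_{Q'}(uv),
$$
is perfect, by reduction to $Q=Q'=A$. A chain map $\zeta:X\to\Sigma^{-1}X$ consists of maps $X^i\to X^{i-1}$ with $\partial\zeta=-\zeta\partial$. We put
$$
\Tr_X(\zeta):=\tr_{X^0}(\partial\zeta).
$$
If $\zeta=h\partial-\partial h$ is null-homotopic, then $\partial\zeta=\partial h\partial$ has trace zero. Thus $\Tr_X$ is a linear form on $\Hom_\TT(X,\Sigma^{-1}X)$.

\begin{lem}\label{tate}
Let $f:X\to Y$, $g:Y\to\Sigma^{-1}X$ and $\zeta:X\to\Sigma^{-1}X$ be morphisms in $\TT$.
\begin{itemize}
\item[(a)] $\Tr_X(g\circ f)=\Tr_Y(\Sigma^{-1}f\circ g)$.
\item[(b)] $\Tr_{\Sigma X}(\Sigma\zeta)=\Tr_X(\zeta)$.
\item[(c)] The pairing $(f,g)\mapsto\Tr_X(g\circ f)$ between $\Hom_\TT(X,Y)$ and $\Hom_\TT(Y,\Sigma^{-1}X)$ is perfect.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) reads $\tr_{X^0}(\partial gf)=\tr_{Y^0}(f\partial g)=\tr_{Y^0}(\partial fg)$. For (b) we compute
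$$
\Tr_{\Sigma X}(\Sigma\zeta)=\tr_{X^1}(-\partial\zeta)=\tr_{X^0}(-\zeta\partial)=\tr_{X^0}(\partial\zeta).
$$

For (c), let $U\subset X^0$ and $V\subset Y^0$ be the modules of cocycles. Every homomorphism $Y^0/V\to U$ lifts to a chain map $Y\to\Sigma^{-1}X$. Hence the maps $\partial g:Y^0\to X^0$ are precisely the homomorphisms $\phi$ with $\partial\phi=0$ and $\phi\partial=0$. The orthogonal complement of this space in $\Hom_A(X^0,Y^0)$ consists of the maps $h\partial+\partial h'$. If $f$ pairs to zero with all $g$, then $f^0$ has this form. So the induced map $U\to V$ factors through the projective module $Y^{-1}$, and $f=0$ in $\TT$. This proves
$$
\dim\Hom_\TT(X,Y)\leq\dim\Hom_\TT(Y,\Sigma^{-1}X).
$$
The same inequality for the pair $(Y,\Sigma^{-1}X)$ shows that the dimensions are equal, and (c) follows.
\end{proof}

\section{General results on graded centers for symmetric algebras}\label{general}

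We keep $A$ and $\TT$ as above. In the rest of the paper the integers $m$ and $n$ are always related by
$$
m+n=-1.
$$

\subsection{Central elements as traces}

\begin{defn}
A \emph{trace of degree $m$} on $\TT$ is a family of linear forms $\tau_X:\Hom_\TT(X,\Sigma^mX)\to k$ such that
\begin{itemize}
\item[(T1)] $\tau_X(g\circ f)=\tau_Y(\Sigma^mf\circ g)$ for all $f:X\to Y$ and $g:Y\to\Sigma^mX$;
\item[(T2)] $\tau_{\Sigma X}(\Sigma h)=(-1)^n\tau_X(h)$ for all $h:X\to\Sigma^mX$.
\end{itemize}
\end{defn}

Applying (T1) to the projections onto direct summands, we see that a trace is determined by its values on indecomposable objects.

\begin{prop}\label{dual}
The formula $\tau_X(h)=\Tr_X(\Sigma^nh\circ t_X)$ defines an isomorphism $t\mapsto\tau$ from $Z^n(\TT)$ onto the space of traces of degree $m$. Moreover, $t$ is almost vanishing if and only if $\tau_X(h)=0$ whenever $X$ is indecomposable and $h$ is not an isomorphism.
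\end{prop}

\begin{proof}
By Lemma \ref{tate}(c) the formula gives a bijection between arbitrary families of morphisms $t_X:X\to\Sigma^nX$ and arbitrary families of linear forms $\tau_X$. For $f$ and $g$ as in (T1), Lemma \ref{tate}(a) gives
\begin{align*}
\tau_X(g\circ f)&=\Tr_X(\Sigma^ng\circ\Sigma^nf\circ t_X),\\
\tau_Y(\Sigma^mf\circ g)&=\Tr_Y(\Sigma^{-1}f\circ\Sigma^ng\circ t_Y)=\Tr_X(\Sigma^ng\circ t_Y\circ f).
\end{align*}
These agree for all $g$ if and only if $\Sigma^nf\circ t_X=t_Y\circ f$. So (T1) is equivalent to the naturality of $t$. By Lemma \ref{tate}(b),
$$
\tau_{\Sigma X}(\Sigma h)-(-1)^n\tau_X(h)=\Tr_{\Sigma X}\big(\Sigma^{n+1}h\circ(t_{\Sigma X}-(-1)^n\Sigma t_X)\big).
$$
So (T2) is equivalent to $t\Sigma=(-1)^n\Sigma t$.

Finally, let $Y$ be indecomposable. The second line of the first display shows that $t_Y\circ f=0$ if and only if $\tau_Y(\Sigma^mf\circ g)=0$ for all $g$. If $f$ is not a split epimorphism, then $\Sigma^mf\circ g$ is not an isomorphism. Conversely, every non-isomorphism $h:Y\to\Sigma^mY$ has this form, with $f=\Sigma^{-m}h$ and $g=\mathrm{Id}$. This proves the last assertion.
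\end{proof}

\subsection{Traces attached to periodic functors}

Let $F$ be a $k$-linear functor from $\TT$ to finite-dimensional vector spaces, with a natural isomorphism $s:F\to F\Sigma^d$ for some $d\geq1$. Its iterates are the natural isomorphisms $s^{(j)}:F\to F\Sigma^{jd}$, $j\in\Z$, determined by
$$
s^{(1)}=s,\qquad s^{(i+j)}_X=s^{(i)}_{\Sigma^{jd}X}\circ s^{(j)}_X.
$$

\begin{lem}\label{functor}
Suppose that $d$ divides $m$ and that $(-1)^{nd}=1$ in $k$. Put $\sigma=s^{(m/d)}$. Then
$$
\tau^F_X(h):=\sum_{i=0}^{d-1}(-1)^{ni}\tr\big(\sigma_{\Sigma^iX}^{-1}\circ F(\Sigma^ih)\big)
$$
is a trace of degree $m$.
\end{lem}

\begin{proof}
Write $\rho_X(h)=\tr(\sigma_X^{-1}F(h))$. For $f,g$ as in (T1), the naturality of $\sigma$ gives
$$
\rho_X(g\circ f)=\tr\big(F(f)\sigma_X^{-1}F(g)\big)=\tr\big(\sigma_Y^{-1}F(\Sigma^mf)F(g)\big)=\rho_Y(\Sigma^mf\circ g).
$$
Hence each summand of $\tau^F$ satisfies (T1). We also have $F(\Sigma^dh)\circ s_X=s_{\Sigma^mX}\circ F(h)$ and $\sigma_{\Sigma^dX}\circ s_X=s_{\Sigma^mX}\circ\sigma_X$. Therefore $s_X$ conjugates $\sigma_X^{-1}F(h)$ into $\sigma_{\Sigma^dX}^{-1}F(\Sigma^dh)$, and $\rho_{\Sigma^dX}(\Sigma^dh)=\rho_X(h)$. The terms $(-1)^{ni}\rho_{\Sigma^iX}(\Sigma^ih)$ are thus $d$-periodic in $i$, which gives (T2).
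\end{proof}

For an indecomposable object $M$ of $\TT$, or of the module category, we write
$$
S_M=\Hom(M,-)/\rad(M,-),
$$
where $\rad(M,X)$ is the space of morphisms which are not split monomorphisms. As $k$ is algebraically closed, $\dim S_M(X)$ is the multiplicity of $M$ as a direct summand of $X$. The functor $S_M$ kills all non-isomorphisms between indecomposable objects.

\subsection{The almost vanishing elements}

The functor $\Sigma$ permutes the isomorphism classes of indecomposable objects of $\TT$. The \emph{period} of such an object is the length of its orbit. We call an orbit \emph{$n$-admissible} in the following two cases:
\begin{itemize}
\item it has finite length $d$, where $d$ divides $n+1$ and $(-1)^{nd}=1$ in $k$;
\item it is infinite and $n=-1$.
\end{itemize}

\begin{thm}\label{av}
For every $n\in\Z$ there is an isomorphism of vector spaces
$$
\VV^n(A)\simeq\prod_{\mathcal{O}}k,
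$$
where $\mathcal{O}$ runs over the $n$-admissible orbits. The elements of $\VV^n(A)$ vanish on all other orbits.
\end{thm}

\begin{proof}
By Proposition \ref{dual} we have to describe the traces $\tau$ of degree $m$ which vanish on non-isomorphisms between indecomposable objects. Choose a representative $M$ in each orbit. If $\Sigma^mM\not\simeq M$ then $\tau_M=0$. Otherwise choose an isomorphism $h_M:M\to\Sigma^mM$. The non-isomorphisms form a hyperplane in $\Hom_\TT(M,\Sigma^mM)$, so by (T1) and (T2) the scalars $\tau_M(h_M)$ determine $\tau$.

Suppose $M$ has finite period $d$ dividing $m$, and fix an isomorphism $\alpha:M\to\Sigma^dM$. Its iterates $\alpha^{(j)}:M\to\Sigma^{jd}M$ satisfy $\alpha^{(i+j)}=\Sigma^{jd}\alpha^{(i)}\circ\alpha^{(j)}$ for $i,j\in\Z$. We take $h_M=\alpha^{(m/d)}$, so that $\Sigma^dh_M=\Sigma^m\alpha\circ h_M\circ\alpha^{-1}$. Now (T1) and (T2) give
$$
\tau_M(h_M)=\tau_{\Sigma^dM}(\Sigma^dh_M)=(-1)^{nd}\tau_M(h_M).
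$$
Hence $\tau$ vanishes on the orbits which are not $n$-admissible.

If the orbit of $M$ is $n$-admissible of finite length $d$, then $u\mapsto\Sigma^du\circ\alpha$ is a natural isomorphism $S_M\to S_M\Sigma^d$, and Lemma \ref{functor} yields a trace $\tau^M$. If the orbit is infinite and $m=0$, we define a trace $\tau^M$ by the finite sum
$$
\tau^M_X(h)=\sum_{i\in\Z}(-1)^i\tr S_M(\Sigma^ih).
$$
In both cases $\tau^M$ vanishes on the other orbits, and on non-isomorphisms between indecomposable objects. Only the term $i=0$ contributes to $\tau^M_M(h_M)$. It is the trace of an automorphism of the line $S_M(M)$, so it is nonzero. Each object has only finitely many indecomposable summands, so infinite linear combinations of the $\tau^M$ make sense. The scalars $\tau_M(h_M)$ can therefore be prescribed freely on the $n$-admissible orbits.
\end{proof}

For odd $p$, then, a module of period one contributes to every even degree and to no odd degree. A module of period two contributes to every odd degree.

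\begin{cor}\label{minusone}
Every element of $Z^{-1}(\TT)$ is almost vanishing. Thus $Z^{-1}(\TT)$ is a product of copies of $k$, indexed by all orbits if $p=2$, and by the orbits of even or infinite length if $p$ is odd.
\end{cor}

\begin{proof}
By Proposition \ref{dual} it is enough to show that a trace $\tau$ of degree zero vanishes on every nilpotent endomorphism $h$ of a module $U\neq 0$. The familiar argument applies. Factoring $h$ through its image, (T1) gives $\tau_U(h)=\tau_{h(U)}(h|_{h(U)})$. Since $\dim h(U)<\dim U$ we conclude by induction.
\end{proof}

\section{Modules of period one and two in a block}\label{periodic}

Let $E$ be an abelian $p$-group. We call a $kE$-module $M$ \emph{asymmetric} if its twist ${}^\gamma M$ is not isomorphic to $M$ for any $1\neq\gamma\in\Aut(E)$.

\subsection{The case of $C_p\times C_p$}

Let $E=\langle g_1,g_2\rangle$ be elementary abelian of order $p^2$, and let $J$ be the radical of $kE$. We use the truncated logarithms
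$$
x_i=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}(g_i-1)^j.
$$
For $c\in\F_p^\times$, the scalar automorphism $g\mapsto g^c$ sends $x_i$ to $cx_i$. Fix $\lambda\in k\setminus\F_{p^2}$ and put
$$
x=x_1+\lambda x_2+x_2^2,\qquad y=x_2.
$$
Then $kE=k[x,y]/(x^p,y^p)$ and $k\langle g_2\rangle=k[y]/(y^p)$. Let $N_\lambda=kE/(x)$. For odd $p$, let $M_\lambda$ be the cokernel of the endomorphism
$$
e=\begin{pmatrix}y^{p-1}&x\\x^{p-1}&-y^{p-1}\end{pmatrix}
$$
of $L=kE\oplus kE$. The first Fitting ideal of $M_\lambda$ is generated by the entries of $e$, so it equals $(x,y^{p-1})$.

The module $N_\lambda$ is cyclic, hence indecomposable. We have $\Omega N_\lambda\simeq kE/(x^{p-1})$ and $\Omega^2N_\lambda\simeq N_\lambda$. So $N_\lambda$ has period one if $p=2$, whereas $\dim\Omega N_\lambda\neq\dim N_\lambda$ if $p$ is odd.

\begin{lem}\label{periodone}
Let $p$ be odd. Then $M_\lambda$ is indecomposable of period one, and it is free over $k\langle g_2\rangle$.
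\end{lem}

\begin{proof}
We have $e^2=(y^{2p-2}+x^p)\,\mathrm{Id}=0$. The complex $\cdots\xrightarrow{e}L\xrightarrow{e}L\xrightarrow{e}\cdots$ is visibly exact modulo $y$. Filtering it by the powers of $y$, we see that it is itself exact. Hence $M_\lambda=L/\im(e)\simeq\im(e)=\Omega M_\lambda$. The complex also provides a free resolution of $M_\lambda$ over $k[y]/(y^p)$, which shows that $\operatorname{Tor}_1^{k[y]/(y^p)}(M_\lambda,k)=0$. So $M_\lambda$ is free over this ring. Moreover
$$
M_\lambda/yM_\lambda\simeq k\oplus k[x]/(x^{p-1}).
$$

Suppose $M_\lambda=M'\oplus M''$ with nonzero summands. Both are cyclic, and we may assume $M'/yM'\simeq k$. Then $M'$ is free of rank one over $k[y]/(y^p)$. Thus $M'\simeq kE/(x')$, where $x'=x-f(y)$ for a polynomial $f$ with $f(0)=0$. The module $\Omega M'\simeq kE/(x'^{\,p-1})$ is a summand of $\Omega M_\lambda\simeq M_\lambda$ and is not isomorphic to $M'$, so it is isomorphic to $M''$. The first Fitting ideal of $M_\lambda$ is then $(x')$, of codimension $p$ in $kE$. But $(x,y^{p-1})$ has codimension $p-1$.
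\end{proof}

\begin{lem}\label{asym}
The modules $N_\lambda$, and for odd $p$ the modules $M_\lambda$, are asymmetric and have vertex $E$. In each of the two families, different values of $\lambda$ give non-isomorphic modules.
\end{lem}

\begin{proof}
The isomorphism class of $N_\lambda$ determines its annihilator $(x)$, and that of $M_\lambda$ determines $(x,y^{p-1})$. Both ideals map onto the line through $x_1+\lambda x_2$ in $J/J^2$. This gives the last assertion.

Suppose $\gamma\in\Aut(E)=\mathrm{GL}_2(\F_p)$ preserves the isomorphism class of one of the modules. Then it preserves the corresponding ideal, and hence the line. The eigenlines of a non-scalar element of $\mathrm{GL}_2(\F_p)$ are defined over $\F_{p^2}$, so $\gamma$ is a scalar $c\in\F_p^\times$. For $p=2$ this means $\gamma=1$. In general
$$
\gamma(x)=cx+(c^2-c)y^2.
$$
Now $y^2\notin(x)$ for $p\geq3$, and $y^2\notin(x,y^{p-1})$ for $p\geq5$. Hence $c=1$, except possibly for $M_\lambda$ with $p=3$ and $c=-1$.

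Assume we are in this last case. Let $\widetilde{E}=E\rtimes\langle\gamma\rangle$, and let $\sgn$ be its non-trivial one-dimensional module. There is a linear automorphism $u$ of $M_\lambda$ with $ug=g^{-1}u$ for all $g\in E$. As $p\neq2$, the $kE$-automorphism $u^2$ has a square root $v\in k[u^2]$. Letting $\gamma$ act by $uv^{-1}$ extends $M_\lambda$ to a $k\widetilde{E}$-module $\widetilde{M}$. Every extension of $M_\lambda$ is a summand of $\Ind_E^{\widetilde{E}}M_\lambda\simeq\widetilde{M}\oplus(\widetilde{M}\otimes\sgn)$. This applies to $\Omega\widetilde{M}$, which is therefore $\widetilde{M}$ or $\widetilde{M}\otimes\sgn$. Either way $\Omega^2\widetilde{M}\simeq\widetilde{M}$.

On the other hand, with $R=k[E/\langle g_2\rangle]=k[x_1]/(x_1^p)$ we have an exact sequence of $k\widetilde{E}$-modules
$$
0\longrightarrow\sgn\longrightarrow R\otimes\sgn\xrightarrow{\ x_1\ }R\longrightarrow k\longrightarrow0.
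$$
Since $M_\lambda$ is free over $k\langle g_2\rangle$, the module $\widetilde{M}\otimes R$ is projective. Tensoring the sequence with $\widetilde{M}$ thus shows that $\Omega^2\widetilde{M}\simeq\widetilde{M}\otimes\sgn$. We obtain an isomorphism $\widetilde{M}\simeq\widetilde{M}\otimes\sgn$, that is, a unit $\phi\in\End_{kE}(M_\lambda)$ with $\gamma\phi\gamma^{-1}=-\phi$. This is impossible, because $\End_{kE}(M_\lambda)$ is local and $\gamma$ acts trivially on its residue field $k$. So all our modules are asymmetric.

Finally, an indecomposable $kE$-module with smaller vertex is induced from a subgroup of order $p$, by Green's indecomposability theorem. It is then preserved by the transvections fixing that subgroup pointwise, so it is not asymmetric.
\end{proof}

\subsection{From a source to a block}

\begin{lem}\label{green}
Let $B$ be a block of $kG$, and let $E\neq1$ be an abelian subgroup of a defect group of $B$. Let $M$ be an asymmetric indecomposable $kE$-module with vertex $E$, such that $\Omega^dM\simeq M$. Then there is an indecomposable $B$-module $U$ with vertex $E$ and source $M$, such that $\Omega^dU\simeq U$.
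\end{lem}

\begin{proof}
If $D$ is a defect group, then $kD$ is a direct summand of $B$ as a $(kD,kD)$-bimodule. Hence $kE$ is a direct summand of $B$ as a $(kE,kE)$-bimodule. So $M$ is a summand of the restriction to $E$ of some indecomposable summand $U$ of $B\otimes_{kE}M$. As $U$ is also a summand of $\Ind_E^GM$, it has vertex $E$ and source $M$.

Put $C=C_G(E)$ and $H=N_G(E)$. Since $E$ is central in $C$, there is an algebra homomorphism
$$
(kC)^\op\otimes_k\End_{kE}(M)\longrightarrow\End_{kC}(kC\otimes_{kE}M)
$$
under which $c\otimes f$ acts by $a\otimes w\mapsto ac\otimes f(w)$. It is surjective by Frobenius reciprocity. Let $i$ be a primitive idempotent of $kC$ and $V=kCi\otimes_{kE}M$. Then $\End_{kC}(V)$ is a nonzero quotient of the local algebra $(ikCi)^\op\otimes_k\End_{kE}(M)$, so $V$ is indecomposable.

The restriction of $V$ to $E$ is a sum of copies of $M$. As $M$ is asymmetric, the conjugates ${}^hV$ for $h\in H/C$ are pairwise non-isomorphic. Their direct sum is the restriction of $\Ind_C^HV$ to $C$. The restriction of a nonzero summand of $\Ind_C^HV$ has one of these conjugates as a summand, hence all of them. Therefore
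$$
W_i:=\Ind_C^HV=kHi\otimes_{kE}M
$$
is indecomposable. The functor $kHi\otimes_{kE}-$ is exact and preserves projectives, so $\Omega^dW_i\simeq W_i$.

The Green correspondent of $U$ in $H$ is an indecomposable summand of $\Ind_E^HM$, so it is one of the $W_i$. Up to isomorphism $U$ is the only summand of $\Ind_H^GW_i$ with vertex $E$. But $\Omega^dU$ is such a summand too, and hence $\Omega^dU\simeq U$.
\end{proof}

\begin{thm}\label{blocks}
Let $B$ be a block with defect group $D$, and let $n\in\Z$.
\begin{itemize}
\item[(a)] If $D$ is cyclic, then $Z^n(\stmod(B))$ is finite-dimensional.
\item[(b)] If $D$ is not cyclic, then $\VV^n(B)$ is infinite-dimensional.
\item[(c)] If $D$ has rank at least two, then $\VV^n(B)$ and $Z^n(\stmod(B))$ both have dimension $2^{|k|}$.
\end{itemize}
\end{thm}

\begin{proof}
A block has finite representation type exactly when its defect groups are cyclic. A central element is determined by its values on the indecomposable modules, so (a) follows.

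For (c), choose $E\simeq C_p\times C_p$ in $D$, and apply Lemma \ref{green} to the modules of Lemma \ref{asym}. A given $kG$-module has only finitely many sources on $E$. So the $N_\lambda$ for $p=2$, and the $M_\lambda$ for odd $p$, give $|k|$ isomorphism classes of indecomposable $B$-modules of period one. For odd $p$ the $N_\lambda$ give $|k|$ classes of modules $U$ with $\Omega^2U\simeq U$. These have period exactly two, since the sources $N_\lambda$ of $U$ and $\Omega N_\lambda$ of $\Omega U$ differ in dimension.

For every $n$ there are thus at least $|k|$ orbits which are $n$-admissible. A product of $|k|$ copies of $k$ has cardinality $2^{|k|}>|k|$, hence dimension $2^{|k|}$. Theorem \ref{av} therefore gives $\dim\VV^n(B)\geq2^{|k|}$. There are at most $|k|$ isomorphism classes of $B$-modules, so $Z^n(\stmod(B))$ has at most $2^{|k|}$ elements. This proves (c).

For (b) it remains to treat a generalized quaternion group $D$, with $p=2$. Lemma \ref{green} with $|E|=2$ and $M=k$ gives an indecomposable $B$-module $U$ of period one. Let $\Theta$ be its component in the stable Auslander--Reiten quiver. Since $B$ has infinite representation type, $\Theta$ is infinite by Auslander's theorem \cite[Ch.~VI.1]{ARS95}. By \cite{HPR80}, an infinite stable component which contains a module periodic under the translation $\Omega^2$ is a tube, that is, a quotient of $\Z A_\infty$ by a power of the translation. As $\Omega^2U\simeq U$, the tube $\Theta$ has rank one, and its underlying graph is a half-line. Now $\Omega$ is an automorphism of the stable quiver which fixes $U$. It induces an automorphism of this half-line, so it fixes every vertex of $\Theta$. Hence $B$ has infinitely many indecomposable modules of period one, and Theorem \ref{av} applies.
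\end{proof}

\section{A comparison with Tate cohomology}\label{comparison}

In this section $P$ is a $p$-group and $\TT=\stmod(kP)$. Since $\VV^*(kP)$ is an ideal, the subalgebra it generates together with Tate cohomology is the sum $\widehat{H}^*(P,k)+\VV^*(kP)$.

\subsection{Jordan blocks of size one}

Put $d=1$ if $p=2$, and $d=2$ otherwise. Let $x$ be a central element of $kP$ with $x^p=0$, such that $kP$ is free over $k[x]/(x^p)$. We regard the latter as the group algebra of $C=\langle1+x\rangle$. For a $kP$-module $U$ the Tate cohomology groups $\widehat{H}^i(C,U)$ are $kP$-modules, because $kP$ acts on $U$ by $C$-linear maps. They vanish if $U$ is projective. Fix nonzero classes $a\in H^1(C,k)$ and $b\in H^d(C,k)$, and define
$$
\mu_x(U):=a\cdot\widehat{H}^0(C,U)\subset\widehat{H}^1(C,U).
$$
This is a $k$-linear functor from $\TT$ to $kP$-modules. It records the Jordan blocks of $x$ of size one. Such multiplicity spaces are a standard tool in the study of Jordan types; compare \cite{BP12}.

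\begin{lem}\label{mu}
The functor $\mu_x$ has the following properties.
\begin{itemize}
\item[(a)] There are natural isomorphisms $\mu_x(\Sigma^iU)\simeq a\cdot\widehat{H}^i(C,U)$, and $\mu_x\simeq\mu_x\Sigma^d$.
\item[(b)] If $xU=0$, then $\mu_x(U)\simeq U$, and $\mu_x(\Sigma U)=0$ when $p$ is odd.
\item[(c)] If a morphism $h$ restricts to an isomorphism in $\stmod(kC)$, then $\mu_x(h)$ is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
The connecting isomorphisms $\widehat{H}^j(C,\Sigma U)\simeq\widehat{H}^{j+1}(C,U)$ are $kP$-linear by naturality, and they commute with multiplication by $a$ up to sign. The class $b$ is invertible in $\widehat{H}^*(C,k)$ and commutes with $a$. This gives (a). In (b) we have $\widehat{H}^*(C,U)=\widehat{H}^*(C,k)\otimes U$, and $a^2=0$ for odd $p$. Part (c) is clear from the definition.
\end{proof}

Let $V$ be an indecomposable $kP$-module, and let $S_V$ be its multiplicity functor on the module category. For every even $m$, Lemma \ref{functor} applies to $S_V\circ\mu_x$ and gives a trace $\tau^{x,V}$ of degree $m$ on $\TT$.

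\begin{lem}\label{value}
Let $U$ be indecomposable with $xU=0$, and suppose $h:U\to\Sigma^mU$ restricts to an isomorphism in $\stmod(kC)$. Then $\tau^{x,V}_U(h)\neq0$ if and only if $U\simeq V$.
\end{lem}

\begin{proof}
By Lemma \ref{mu}(b) only the term $i=0$ in Lemma \ref{functor} contributes. By Lemma \ref{mu}(c) it is the trace of an automorphism of $S_V(\mu_x(U))\simeq S_V(U)$. This space is a line if $U\simeq V$, and zero otherwise.
\end{proof}

Such morphisms $h$ exist when $C$ is a central subgroup of $P$ of order $p$ and $m$ is a positive multiple of $2|P|/p$. Indeed, the Evens norm of a generator of $H^2(C,k)$ has degree $2|P:C|$. By the double coset formula \cite[Thm.~6.1.1]{Eve91} it restricts to the $|P:C|$-th power of that generator. A suitable power of the norm is thus a class $\zeta\in H^m(P,k)$ with invertible restriction to $\widehat{H}^*(C,k)$, and we can take $h=\zeta\otimes\mathrm{Id}_U$.

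\subsection{Groups of rank at least two}

\begin{thm}\label{exotic}
Let $P$ be a $p$-group of rank at least two which is not a Klein four group. If $-n-1$ is a positive multiple of $2|P|/p$, then $Z^n(\stmod(kP))/\VV^n(kP)$ is infinite-dimensional.
\end{thm}

\begin{proof}
We will find an infinite family of indecomposable modules $V_j$ of dimension prime to $p$, morphisms $h_j:V_j\to\Sigma^mV_j$, and traces $\tau^j$ of degree $m$, such that
\begin{equation}\label{diagonal}
\tau^i_{V_j}(h_j)\neq0\iff i=j.
\end{equation}
Let us first see why this suffices. The trivial module is a summand of $V_j\otimes V_j^*$. If $V_j$ were periodic, the dimensions of the groups $H^r(P,k)$ would therefore be bounded, which is false in rank at least two. So no $h_j$ is an isomorphism. By Proposition \ref{dual}, the traces corresponding to $\VV^n(kP)$ vanish on all the $h_j$. By (\ref{diagonal}) the $\tau^j$ are linearly independent modulo these traces.

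Suppose first that $P\not\simeq C_p\times C_p$. There is a central subgroup $C=\langle1+x\rangle$ of order $p$ such that $P/C$ is not cyclic. If the Frattini subgroup is non-trivial we take $C$ inside it. Otherwise $P$ is elementary abelian of rank at least three, and any $C$ will do. Choose a quotient $\overline{P}\simeq C_p\times C_p$ of $P/C$, and for $j\geq0$ let $V_j$ be the inflation of $\Omega^j_{\overline{P}}(k)$. These modules are indecomposable, pairwise non-isomorphic, killed by $x$, and of dimension $\pm1$ modulo $p$. Take $h_j=\zeta\otimes\mathrm{Id}_{V_j}$ with $\zeta$ as above, and $\tau^j=\tau^{x,V_j}$. Then (\ref{diagonal}) holds by Lemma \ref{value}.

Now let $P=\langle g_1,g_2\rangle\simeq C_p\times C_p$, so that $p$ is odd. Let $J$ be the radical of $kP$. For $\lambda\in k$ put
$$
z_\lambda=(g_1-1)+\lambda(g_2-1),\qquad C_\lambda=\langle1+z_\lambda\rangle,\qquad V_\lambda=kP/\big((z_\lambda)+J^2\big).
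$$
Each $V_\lambda$ is indecomposable of dimension two. Since $C_0$ is a subgroup of $P$, there is a morphism $h_0:V_0\to\Sigma^mV_0$ which restricts to a stable isomorphism over $C_0$. Transport it along the algebra automorphism of $kP$ which sends $z_0$ to $z_\lambda$ and fixes $g_2$. This gives $h_\lambda:V_\lambda\to\Sigma^mV_\lambda$, restricting to a stable isomorphism over $C_\lambda$. Put $\tau^\lambda=\tau^{z_\lambda,V_\lambda}$. Then $\tau^\lambda_{V_\lambda}(h_\lambda)\neq0$ by Lemma \ref{value}.

If $\nu\neq\lambda$, the restriction of $V_\nu$ to $C_\lambda$ is indecomposable, so each $\widehat{H}^i(C_\lambda,V_\nu)$ has dimension at most one. By Lemma \ref{mu}(a), no $\mu_{z_\lambda}(\Sigma^iV_\nu)$ has the two-dimensional module $V_\lambda$ as a summand. Hence $\tau^\lambda_{V_\nu}=0$, and (\ref{diagonal}) holds again.
\end{proof}

\begin{cor}\label{hh}
Let $P$ be as in Theorem \ref{exotic}. Then $Z^*(\stmod(kP))$ is not generated by $\VV^*(kP)$ together with any graded subalgebra which is finite-dimensional in each degree. This applies in particular to Tate cohomology and to the image of Tate--Hochschild cohomology.
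\end{cor}

\begin{proof}
Otherwise the subalgebra would map onto $Z^*(\stmod(kP))/\VV^*(kP)$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{classif}
Let $P$ be a $p$-group not isomorphic to $Q_8$. Then
$$
Z^*(\stmod(kP))=\widehat{H}^*(P,k)+\VV^*(kP)
$$
if and only if $|P|\leq4$.
\end{thm}

\begin{proof}
For the Klein four group the equality is \cite[Thm.~1.3]{LS10}, which says that the kernel of evaluation at $k$ consists of almost vanishing elements. Let $P$ be cyclic of order at most $4$, and let $t\in Z^n(\TT)$. After subtracting a Tate cohomology class we may assume $t_k=0$, and then $t_{\Omega k}=0$. There is no further indecomposable object unless $|P|=4$. In that case $kP=k[x]/(x^4)$, and there is one more, namely $U=k[x]/(x^2)\simeq\Sigma U$. By naturality $t_U$ kills all morphisms from $k$ and $\Omega k$. As $\Hom_\TT(k,U)\neq0$, it is not an isomorphism. The radical of $\End_\TT(U)$ has square zero, so $t_U$ also kills the non-invertible endomorphisms of $U$. Thus $t$ is almost vanishing.

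Now let $|P|>4$. If $P$ has rank at least two, the equality fails by Corollary \ref{hh}. Otherwise $P$ is cyclic of order at least $5$, or generalized quaternion of order at least $16$. We will find a central element $c$ in the radical of $kP$, and an indecomposable module $U\not\simeq\Omega U$, such that multiplication by $c$ is nonzero in $\End_\TT(U)$. Granting this, suppose $c=\xi+v$ in $Z^0(\TT)$, with $\xi\in\widehat{H}^0(P,k)=k$ and $v\in\VV^0(kP)$. Neither $k$ nor $U$ has period one, so $v$ vanishes on both by Theorem \ref{av}. Evaluation at $k$ gives $\xi=0$, and evaluation at $U$ then gives a contradiction.

In both cases $U$ will be a quotient of $kP$ on which $c$ acts non-trivially, and such that every composite $U\to kP\twoheadrightarrow U$ is zero. Then no nonzero endomorphism of $U$ factors through a projective module.

If $kP=k[x]/(x^q)$ with $q\geq5$, take $c=x$ and $U=k[x]/(x^2)$. Every homomorphism $U\to kP$ lands in $(x^{q-2})\subset(x^2)$. Also $\dim\Omega U=q-2\neq\dim U$.

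If $P$ is generalized quaternion of order at least $16$, let $z$ be its central involution and $r$ an element of order $|P|/2$. Take $c=r+r^{-1}$, and let $U$ be the quotient of $k[P/\langle z\rangle]$ by its socle. The image of $c$ in $k[P/\langle z\rangle]$ is a sum of two distinct group elements, while the socle is spanned by the sum of all of them. So $cU\neq0$. Every homomorphism $U\to kP$ lands in the annihilator of $z-1$, which is $(z-1)kP$ and maps to zero in $U$. Finally $\dim U=|P|/2-1$, whereas $\dim\Omega U=|P|/2+1$.
\end{proof}

\begin{rem}
For $P=Q_8$ the element $r+r^{-1}$ maps to zero in $k[P/\langle z\rangle]$, so the last argument does not apply. We do not know whether the equality holds for this group.
\end{rem}

\section{Remarks on periodicity isomorphisms}\label{outer}

An isomorphism $\alpha:U\to\Sigma^dU$ in $\TT$ induces the automorphism $\phi\mapsto\alpha^{-1}\circ\Sigma^d\phi\circ\alpha$ of $\End_\TT(U)$. Linckelmann and Stancu ask in \cite[Sect.~1]{LS10} when this automorphism is inner. They record Benson's observation that it is inner if $\alpha$ comes from a cohomology class. The next result gives a negative answer for a whole class of modules, which contains the $M_\lambda$.

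\begin{prop}
Let $p$ be odd, let $E$ be an elementary abelian $p$-group, and let $\TT=\stmod(kE)$. If $U$ is not projective and $\alpha:U\to\Sigma U$ is an isomorphism in $\TT$, then the induced automorphism of $\End_\TT(U)$ is not inner.
\end{prop}

\begin{proof}
Suppose it is inner. After composing $\alpha$ with an automorphism of $U$, we have $\Sigma\phi\circ\alpha=\alpha\circ\phi$ for all $\phi$. Let $t\in Z^1(\TT)$ and write $t_U=\alpha\circ\phi$. Then
$$
\Sigma\alpha\circ t_U=t_{\Sigma U}\circ\alpha=-\Sigma\alpha\circ\Sigma\phi\circ\alpha=-\Sigma\alpha\circ t_U,
$$
so $t_U=0$.

We apply this to a class $\theta\in H^1(E,k)=\Hom(E,k)$. Let $\delta_\theta$ be the derivation $g\mapsto\theta(g)g$ of $kE$, and let $k[\epsilon]$ be the ring of dual numbers. The twist of $U[\epsilon]$ by the automorphism $1+\epsilon\delta_\theta$ of $kE[\epsilon]$ is a self-extension of $U$, whose class is $\pm\theta\otimes\mathrm{Id}_U=0$. So this twist is isomorphic to $U[\epsilon]$ as a $kE[\epsilon]$-module. Fitting ideals commute with base change, and it follows that each Fitting ideal of $U$ is stable under $\delta_\theta$.

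The lines $kg$, for $g\in E$, are the joint eigenspaces of the derivations $\delta_\theta$. A nonzero ideal stable under all of them therefore contains a unit. The entries of a minimal presentation matrix of $U$ generate a proper Fitting ideal, so they are all zero. Thus $U$ is free, contrary to our assumption.
\end{proof}

\end{document}
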